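\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\ext}{{\textstyle\bigwedge}}
\title{Norms of exterior products and Yang's pairing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the largest eigenvalue of the $K$-particle density matrix of $N$ fermions, which equals the largest squared norm of a product of unit exterior forms of degrees $K$ and $N-K$. For even $K$ and $N$, a conjecture of C.~N.~Yang from 1963 predicts that its supremum over all dimensions is $\binom{N/2}{K/2}$. We prove that this supremum is $(1+o(1))\binom{N/2}{K/2}$ as $N\to\infty$, uniformly in $K$. The proof rests on showing that maximizers condense into a single pair. As an application, we find the least min-entropy of entanglement between two halves of a fermionic system up to $o(1)$.
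\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=\mathbb C^M$, and give the exterior algebra $\ext V$ its standard Hermitian norm. This paper is about the quantity
\begin{equation}\label{eq:D}
D_M(a,b):=\max\big\{\|\alpha\wedge\beta\|^2:\ \alpha\in\ext^{2a}V,\ \beta\in\ext^{2b}V,\ \|\alpha\|,\|\beta\|\le1\big\}.
\end{equation}
Put $K=2a$ and $N=2a+2b$. A unit vector $\Psi\in\ext^NV$ is a state of $N$ fermions, and it has a $K$-particle density matrix $\gamma_K^\Psi$ of trace $\binom NK$. The number \eqref{eq:D} is the largest eigenvalue that such a matrix can have.

\vspace{0.5em}

Large eigenvalues of these matrices express off-diagonal long-range order, which Yang \cite{yang62} proposed as the characterization of superconductivity. He solved the problem for $K=2$. In \cite{yang63} he conjectured that for $M=2n\ge N$ the maximum is always attained by \emph{pairing states}, that is, by normalized powers of the form $\sum_{i\le n} e_{2i-1}\wedge e_{2i}$. In our notation the conjecture reads
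\begin{equation}\label{eq:yang}
D_{2n}(a,b)\overset{?}{=}\binom{a+b}{a}\binom{n-a}{b}\Big/\binom nb .
\end{equation}
The ratio $\binom{n-a}b/\binom nb$ lies between $1-ab/n$ and $1$. So the dimension-free form of the conjecture is
\begin{equation}\label{eq:yangfree}
\sup_M D_M(a,b)\overset{?}{=}\binom{a+b}{a}=\binom{N/2}{K/2}.
\end{equation}
The question reappeared in work on fermionic entanglement \cite{clr,reuvers}, and the best constant for exterior products is studied in analysis as the Hadamard--Schwarz inequality \cite{ikks}.

Bell \cite{bell} and Yang \cite{yang63} proved that $\|\gamma_K^\Psi\|\le C_KN^{\lfloor K/2\rfloor}$. Hilbert--Schmidt bounds of order $N^{K/2}$ are due to Christiansen \cite{chr1} for $K=2$ and to Visconti \cite{visconti} for each fixed $K$. Luo \cite{luo} verified cases of \eqref{eq:yang} in which one factor is assumed to be built from a fixed system of pairs. The closest result to ours is \cite[Theorem~8]{definetti}, where Yang's conjecture is proved to leading order in $N$ for fixed $K$ by means of a de Finetti theorem for pairs. That paper also reports a proof by Visconti for hard-core bosons.

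\vspace{0.5em}

We treat arbitrary states and all even $K$ at once, including $K$ proportional to $N$. There are two main results.

{\bf 1. The largest eigenvalue.} The formula \eqref{eq:yangfree} holds asymptotically, with no restriction on how $K$ depends on $N$.

{\bf 2. Condensation of maximizers.} In large degrees and dimensions, almost all particles of an extremal state are bound into copies of one pair. This is also the main step towards the first result.

\subsection{The largest eigenvalue}

\begin{theorem}[Asymptotic form of Yang's conjecture, cf.\ Theorem~\ref{th:main}]\label{th:intro1}
For every $\varepsilon>0$ there is $N_0$ such that for all even $N\ge N_0$, all even $K\le N$, all $M$ and all unit $\Psi\in\ext^N\mathbb C^M$,
$$
\|\gamma_K^\Psi\|\le(1+\varepsilon)\binom{N/2}{K/2}.
$$
Consequently, the ratio of the two sides of \eqref{eq:yangfree} tends to $1$ as $N\to\infty$, uniformly in $K$. The same holds for \eqref{eq:yang} if in addition $ab/n\to0$.
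\end{theorem}

\begin{example}
Let $4\mid N$ and $K=N/2$. The trace of $\gamma_K^\Psi$ is about $2^N$, and a Slater determinant has $\|\gamma_K^\Psi\|=1$. By the theorem, the supremum of $\|\gamma_K^\Psi\|$ is $(1+o(1))\,2^{N/2+1}/\sqrt{\pi N}$.
\end{example}

\begin{remark}
We do not prove the exact equalities \eqref{eq:yang} and \eqref{eq:yangfree}. We also do not recover the dependence on the dimension when $n=O(ab)$, or the sharp constants in odd degrees.
\end{remark}

\subsection{Condensation of maximizers}
Yang's theorem for $K=2$ says that $\|\gamma_2^\Psi\|\le N/2$. Extremal states for large $K$ almost attain this bound too.

\begin{theorem}[Condensation, cf.\ Theorem~\ref{th:cond}]\label{th:intro2}
Let $K,N$ be even, with $K\to\infty$, $N-K\to\infty$ and $K(N-K)/M\to0$. If $\Psi$ maximizes $\|\gamma_K^\Psi\|$ among unit vectors of $\ext^N\mathbb C^M$, then $\|\gamma_2^\Psi\|=(1-o(1))N/2$.
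\end{theorem}

Here is how the two theorems are proved. The action of $2\times2$ matrices on $\ext(V\oplus V)$ gives an inequality for inhomogeneous forms (\S\ref{sec:two}). On homogeneous forms it misses \eqref{eq:yangfree} by a factor of order $\sqrt{ab/(a+b)}$. The same action shows that a factor of a maximizer has a large product with some form of very small degree (\S\ref{sec:descent}). Maximality then lets us extract a condensed $2$-form $\omega$ (\S\ref{sec:cond}). Multiplying both factors by powers of $\omega$ gives equally good pairs in all nearby degrees (\S\ref{sec:shift}). Finally, we apply the inhomogeneous inequality to their superposition, which recovers the missing factor together with its constant (\S\ref{sec:main}).

\subsection{Exterior products and entanglement}

\begin{corollary}\label{cor:intro}
(i) There is an absolute constant $C$ such that, in every dimension, forms $\alpha,\beta$ of any degrees $p,q$ satisfy
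$$
\|\alpha\wedge\beta\|^2\le C\binom{\lceil p/2\rceil+\lceil q/2\rceil}{\lceil p/2\rceil}\|\alpha\|^2\|\beta\|^2 .
$$
This is optimal up to a constant factor if $p,q$ are both even, or if $p/q$ stays bounded away from $0$ and $\infty$.

(ii) Let $4\mid N$. The infimum, over all states of $N$ fermions, of the min-entropy $-\log_2\big(\|\gamma_{N/2}^\Psi\|/\binom N{N/2}\big)$ is $(N-1)/2+o(1)$.
\end{corollary}

\section{Preliminaries}

\subsection{Forms and density matrices}
The monomials $e_I$, $I\subseteq\{1,\dots,M\}$, are an orthonormal basis of $\ext V$. Inner products are antilinear in the first argument. We write $\phi\psi$ for $\phi\wedge\psi$ and identify a form $\phi$ with left multiplication by it. The adjoint of this operator is $\phi^*$, and $\partial_I:=e_I^*$. For a form, $\|\phi\|$ is always the Euclidean norm. The operator $\cN$ multiplies a homogeneous form by its degree.

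For $\phi$ of degree $p$, define positive semidefinite operators $\gamma_j^\phi$ and $Q_j^\phi$ on $\ext^jV$ by
$$
\langle\psi,\gamma_j^\phi\psi\rangle=\|\psi^*\phi\|^2,\qquad
\langle\psi,Q_j^\phi\psi\rangle=\|\psi\phi\|^2 .
$$
For these, $\|\cdot\|$ is the operator norm. We have
$$
\gamma_j^\phi=\sum_{|I|=p-j}|\partial_I\phi\rangle\langle\partial_I\phi|,\qquad
\tr\gamma_j^\phi=\binom pj\|\phi\|^2,\qquad
\|\gamma_j^\phi\|=\|\gamma_{p-j}^\phi\|=\max|\langle\alpha\beta,\phi\rangle|^2,
$$
where $\alpha,\beta$ run over unit forms of degrees $j$ and $p-j$. The last formula identifies \eqref{eq:D} with the largest possible eigenvalue. It also shows that an extremal $\Psi$ is proportional to an extremal product $\alpha\beta$.

\subsection{Wick's formulas}
If $\phi,\psi$ have the same degree $p$, then
\begin{equation}\label{eq:wick}
\phi^*\psi=\sum_J(-1)^{p-|J|}(\partial_J\psi)(\partial_J\phi)^*,\qquad
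\psi\phi^*=\sum_J(-1)^{p-|J|}(\partial_J\phi)^*(\partial_J\psi)
\end{equation}
as operators. For monomials this follows by applying $e_i^*e_i+e_ie_i^*=1$ at each common index, and the general case follows by sesquilinearity. Hence, for homogeneous $\Phi$,
\begin{equation}\label{eq:wick2}
\|\phi\Phi\|^2=\sum_j(-1)^j\tr(\gamma_j^\phi\gamma_j^\Phi),\qquad
\|\phi^*\Phi\|^2=\sum_j(-1)^j\tr(\gamma_j^\phi Q_j^\Phi).
\end{equation}
All the traces are nonnegative, so for an upper bound we may drop the odd $j$. If $\psi$ has odd degree, the second formula and $\|\psi^*\Phi\|^2\ge0$ give
\begin{equation}\label{eq:odd}
\|\psi\Phi\|^2\le\sum_{|J|\text{ odd}}\|(\partial_J\psi)\Phi\|^2 .
\end{equation}
This use of the anticommutator, and with it the next lemma, goes back to Bell and Yang \cite{bell,yang63}; see also \cite{chr1,chr2}.

\begin{lemma}\label{lem:bell}
Let $\phi$ have degree $2l\ge2$ and let $\Phi$ have degree $2m$. Then
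\begin{equation}\label{eq:bell}
\|\phi\Phi\|^2\le\frac{m+l}{l^2}\sum_{s=1}^l s\,\tr(\gamma^\phi_{2l-2s}Q^\Phi_{2l-2s}).
\end{equation}
If $\omega$ is a unit $2$-form and $\|\Phi\|=1$, then
\begin{equation}\label{eq:pair}
\|\omega\Phi\|^2\le(m+1)\big(1-\tfrac12\tr(\gamma_1^\omega\gamma_1^\Phi)\big),\qquad
\big|\|\omega\Phi\|^2-\|\omega^*\Phi\|^2\big|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $2l\phi=\sum_ie_i\,\partial_i\phi$ and $\sum_ie_ie_i^*=\cN$, we have
$$
4l^2\|\phi\Phi\|^2\le(2m+2l)\sum_i\|(\partial_i\phi)\Phi\|^2 .
$$
Apply \eqref{eq:odd} to each $\partial_i\phi$. Every set of size $2s$ arises $2s$ times, which gives \eqref{eq:bell}. For $\phi=\omega$ the sum over $i$ equals $2-\tr(\gamma_1^\omega\gamma_1^\Phi)$. This proves the first part of \eqref{eq:pair} and shows that the trace lies in $[0,2]$. The second part then follows from \eqref{eq:wick2}.
\end{proof}

Taking adjoints in \eqref{eq:pair} gives Yang's bound $\|\gamma_2^\Phi\|\le m$ for unit $\Phi$ of degree $2m$.

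\subsection{Optimal factors}

\begin{lemma}\label{lem:EL}
Let $\beta$ be homogeneous of even degree, and let $\alpha$ be a unit eigenvector of $Q_{2c}^\beta$ with eigenvalue $\lambda^2>0$. Put $\Psi=\alpha\beta/\lambda$. Then for $0\le i\le c$,
$$
\lambda^2\gamma_{2i}^\alpha\le\|Q^\beta_{2c-2i}\|\,\gamma_{2i}^\Psi .
$$
\end{lemma}

\begin{proof}
The eigenvalue equation is $\beta^*\Psi=\lambda\alpha$. So $\lambda\psi^*\alpha=\beta^*\psi^*\Psi$ for $\psi$ of degree $2i$. As a map into $\ext^{2c-2i}V$, the operator $\beta^*$ has squared norm $\|Q^\beta_{2c-2i}\|$.
\end{proof}

\subsection{Binomial coefficients}
With $0^0=1$, set
$$
B(a,b):=\frac{(a+b)^{a+b}}{a^ab^b}=\inf_{0<t<1}t^{-a}(1-t)^{-b},\qquad
\rho_M(a,b):=D_M(a,b)\Big/\binom{a+b}a .
$$
Let $1\le a\le b$ be integers and $m=a+b$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
\binom ma\le B(a,b)\le3\sqrt a\,\binom ma .
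\end{equation}
It also gives, as $a\to\infty$ and for integers $r,s=O(\sqrt a)$,
\begin{equation}\label{eq:ratio}
\binom{m+r+s}{a+r}\Big/\binom ma=\Big(\frac ma\Big)^r\Big(\frac mb\Big)^s
\exp\Big(\frac{(r+s)^2}{2m}-\frac{r^2}{2a}-\frac{s^2}{2b}+o(1)\Big).
\end{equation}

\section{Two copies of the exterior algebra}\label{sec:two}

A form is \emph{even} if all its homogeneous components have even degree.

\begin{proposition}\label{prop:gauss}
(i) For even forms $\alpha,\beta$ and $0<t<1$,
$$
\big\|(t^{\cN/4}\alpha)\wedge((1-t)^{\cN/4}\beta)\big\|\le\|\alpha\|\,\|\beta\| .
$$
In particular, $D_M(a,b)\le B(a,b)$.

(ii) A unit form $\alpha$ of degree $2a$ satisfies $\|\gamma_j^\alpha\|_{\mathrm{HS}}\le B(j/2,a-j/2)$.
\end{proposition}

We use the action of $\mathrm{GL}(2)$ from skew Howe duality \cite{howe}. Rotations of two copies are familiar from the theory of fermionic Gaussian states \cite{bravyi}. Combining such symmetry with positivity of a partial transpose, which for us is the positivity of the traces in \eqref{eq:wick2}, is in the spirit of \cite{csw}.

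Let $e_i,f_i$ be the bases of the two summands of $V\oplus V$. A $2\times2$ matrix $g$ defines an algebra endomorphism $\Gamma(g)$ of $\ext(V\oplus V)$ by
$$
e_i\mapsto g_{11}e_i+g_{21}f_i,\qquad f_i\mapsto g_{12}e_i+g_{22}f_i .
$$
We have $\Gamma(gh)=\Gamma(g)\Gamma(h)$ and $\Gamma(g^*)=\Gamma(g)^*$. For even $\alpha,\beta$, put
$$
v=\alpha(e)\beta(f),\qquad F_{\alpha,\beta}(g):=\langle v,\Gamma(g)v\rangle .
$$

\begin{lemma}\label{lem:two}
We have
$$
F_{\alpha,\beta}(g)=\sum_{I,J}g_{12}^{|I|}(-g_{21})^{|J|}
\langle\partial_I\alpha,g_{11}^{\cN}\partial_J\alpha\rangle
\langle\partial_J\beta,g_{22}^{\cN}\partial_I\beta\rangle .
$$
If $\alpha,\beta$ have degrees $2a,2b$, this becomes
\begin{equation}\label{eq:F}
F_{\alpha,\beta}(g)=\sum_j(-g_{12}g_{21})^jg_{11}^{2a-j}g_{22}^{2b-j}z_j,\qquad
z_j:=\tr(\gamma_j^\alpha\gamma_j^\beta)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Expanding both factors gives
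$$
\Gamma(g)v=\sum_{I,J}g_{21}^{|J|}g_{12}^{|I|}\;f_J\,(g_{11}^{\cN}\partial_J\alpha)(e)\;e_I\,(g_{22}^{\cN}\partial_I\beta)(f).
$$
Only terms with $|I|\equiv|J|\pmod 2$ pair nontrivially with $v$. In such a term the product of the two middle factors is even, so $f_J$ commutes with it. Exchanging the two middle factors gives the sign $(-1)^{|J|}$. Pairing with $v$ yields the first formula. In the homogeneous case only $|I|=|J|$ contributes, and $\langle\partial_I\alpha,\partial_J\alpha\rangle=\langle e_J,\gamma^\alpha_{|I|}e_I\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $u=\sqrt t$ and $w=\sqrt{1-t}$, and define Hermitian matrices
$$
A_{IJ}=w^{(|I|+|J|)/2}\langle\partial_I\alpha,u^{\cN}\partial_J\alpha\rangle,\qquad
A'_{IJ}=u^{(|I|+|J|)/2}\langle\partial_I\beta,w^{\cN}\partial_J\beta\rangle .
$$
The matrix $g=\left(\begin{smallmatrix}u&w\\-w&u\end{smallmatrix}\right)$ is unitary, so $\|A\|_{\mathrm{HS}}^2=F_{\alpha,\alpha}(g)\le\|\alpha\|^4$. Likewise $\|A'\|_{\mathrm{HS}}\le\|\beta\|^2$. For $h=\left(\begin{smallmatrix}\sqrt u&\sqrt w\\0&0\end{smallmatrix}\right)$, the square of the left side in (i) is
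$$
\|\Gamma(h)v\|^2=F_{\alpha,\beta}(h^*h)=\sum_{I,J}(-1)^{|J|}A_{IJ}A'_{JI}\le\|\alpha\|^2\|\beta\|^2 .
$$
In (ii), the block $|I|=|J|=j$ of $A$ is the transpose of $w^ju^{2a-j}\gamma_j^\alpha$. Both bounds involving $B$ follow by optimizing $t$.
\end{proof}

\section{Descent to small degree}\label{sec:descent}

Fix a unit form $\beta$ of degree $2b$ and put
$$
\eta(l):=\|Q_{2l}^\beta\|/B(l,b)\in[0,1].
$$

\begin{proposition}\label{prop:descent}
Let $a\le b$ be sufficiently large, let $L=\log^3a$, and suppose that $\eta(a)\ge1/a$. Then there is an integer $l\in[L,28L]$ with
$$
\|Q_{2l}^\beta\|\ge e^{-O(\log^2a)}\,b^l/l!,
$$
where the implied constant is absolute.
\end{proposition}

We obtain this by iterating the following step.

\begin{lemma}\label{lem:step}
Let $1\le c\le b$, $\eta(c)>0$ and $y_0=c^2/(b+c)$. Suppose that $y_0\le Y<c$ and $Y\ge10\log\big((2c+2)/\eta(c)\big)$. Then there is an integer $l\in[Y/2,14Y]$ with
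$$
\eta(l)\ge\eta(c)^2/(2c+2).
$$
If $Y=y_0$, then one can take $l\le3Y/2$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a unit top eigenvector of $Q_{2c}^\beta$, let $\Psi=\alpha\beta/\|\alpha\beta\|$, and take $F=F_{\alpha,\beta}$ and $z_j$ as in \eqref{eq:F}. For $0\le i\le c$ write $l=c-i$. By Proposition~\ref{prop:gauss}(ii),
$$
\zeta_i:=\frac{z_{2i}}{B(i,l)B(i,b-i)}\in[0,1].
$$
The same bound and Lemma~\ref{lem:EL} give
$$
\|Q_{2c}^\beta\|\,z_{2i}\le\|Q_{2l}^\beta\|\tr(\gamma_{2i}^\Psi\gamma_{2i}^\beta)
\le\|Q_{2l}^\beta\|\,B(i,b+l)B(i,b-i).
$$
Since $B(c,b)B(i,l)=B(l,b)B(i,b+l)$, this says
\begin{equation}\label{eq:etazeta}
\eta(l)\ge\eta(c)\,\zeta_i .
\end{equation}
It remains to find a large $\zeta_i$ in the right range.

For $\theta\in[0,\pi/2]$ let $y=c\sin^2\theta$ and $x=c-y$. Define $\chi=\chi(\theta)\in[0,\pi/2]$ by $x=b\sin^2\chi$. Then $\chi$ is decreasing and $\chi\le\pi/2-\theta$. Put
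$$
g^\pm_\theta=\begin{pmatrix}\pm\sqrt y&\sqrt x\\ \sqrt x&\sqrt{b-x}\end{pmatrix},\qquad
G(\theta)=\sum_{i=0}^c x^{2i}y^{c-i}(b-x)^{b-i}z_{2i}.
$$
The sum $G(\theta)$ is the part of $F(g_\theta^\pm)$ with even $j$, and the signs of the other terms show that
$$
F(g_\theta^+)\le G(\theta)\le F(g_\theta^-).
$$
The matrix $(g_\theta^\pm)^2$ has diagonal entries $c,b$ and off-diagonal entry $\sqrt{bc}\cos(\theta\mp\chi)$. Also, $g_\theta^+$ is positive semidefinite when $\theta\ge\chi$, because its determinant is $\sqrt{bc}\sin(\theta-\chi)$.

Let $\theta_0$ be the solution of $\theta=\chi(\theta)$. It corresponds to $y=y_0$. There $g^+$ has rank one, and by \eqref{eq:wick2},
$$
F(g^+_{\theta_0})=\Big(\frac{c^2}{b+c}\Big)^c\Big(\frac{b^2}{b+c}\Big)^b\|\alpha\beta\|^2=c^cb^b\,\eta(c).
$$
The function $\theta-\chi(\theta)$ increases from $0$ to $\pi/2$ on $[\theta_0,\pi/2]$. So we can define $\theta_{n+1}$ in this interval by
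$$
\theta_{n+1}-\chi(\theta_{n+1})=\theta_n+\chi(\theta_n).
$$
Then $g^+_{\theta_{n+1}}=|g^-_{\theta_n}|$. For Hermitian $g$ we have $\Gamma(g)\le|\Gamma(g)|=\Gamma(|g|)$, so $F(g^-_{\theta_n})\le F(g^+_{\theta_{n+1}})$. By induction,
\begin{equation}\label{eq:fold}
G(\theta_n)\ge c^cb^b\,\eta(c)\qquad\text{for all }n\ge0 .
\end{equation}
The sequence $\theta_n$ is nondecreasing and tends to $\pi/2$, the only zero of $\chi$. Moreover $\theta_{n+1}\le\theta_n+2\theta_0\le3\theta_n$. Hence the corresponding values $y_n$ tend to $c$ and satisfy $y_{n+1}\le9y_n$. Let $y$ be the first $y_n\ge Y$. Then $y\le9Y$, and $y=Y$ if $Y=y_0$.

Since $B(i,b-i)(x/b)^i(1-x/b)^{b-i}\le1$ and $(x/i)^i\le e^{x-i}=e^{l-y}$, the inequality \eqref{eq:fold} implies
$$
\eta(c)\le\sum_{i=0}^c\zeta_i\Big(\frac xi\Big)^i\Big(\frac yl\Big)^l
\le\sum_{i=0}^c\zeta_i\exp\Big(l-y-l\log\frac ly\Big).
$$
The exponential is at most $1$, and it is at most $e^{-y/10}$ for $l\notin[y/2,3y/2]$. By the assumption on $Y$, the terms with such $l$ contribute at most $\eta(c)/2$. So $\zeta_i\ge\eta(c)/(2c+2)$ for some $l\in[y/2,3y/2]$, and \eqref{eq:etazeta} finishes the proof.
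\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Start from $c_0=a$. As long as $c_s^2/(b+c_s)\ge2L$, apply Lemma~\ref{lem:step} with $c=c_s$ and $Y=y_0$, and call the resulting integer $c_{s+1}$. Then $L\le c_{s+1}\le\frac34c_s$. When this stops, take $l=c_s$ if $c_s\le2L$. Otherwise apply the lemma once more with $Y=2L$. In both cases $l\in[L,28L]$.

We must check the lower bound on $Y$ at each step. The numbers $u_s=3c_s/(2b)$ satisfy $u_2\le27/32$, $u_{s+1}\le u_s^2$ and $1\le c_{s+1}\le u_sa$. Thus $2^s=O(\log a)$ whenever $c_s$ has been defined. The quantity $\log\big((2a+2)/\eta(c_s)\big)$ starts at $O(\log a)$ and at most doubles with each application of the lemma. So it stays $O(\log^2a)=o(L)$, and every application is allowed. We end with $\eta(l)\ge e^{-O(\log^2a)}$, and $B(l,b)\ge b^l/l!$.
\end{proof}

\section{Condensation of maximizers}\label{sec:cond}

\begin{definition}
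A sequence of triples $(M,a,b)$ with $a\le b$ and $a\to\infty$ is \emph{stable} if $\rho_M(a,b)\ge1/2$ and
$$
\rho_M(a+r,b+s)\le(1+o(1))\,\rho_M(a,b)\qquad\text{uniformly for }|r|,|s|\le a^{3/5}.
$$
\end{definition}

In this section and the next we work along a stable sequence. We choose unit forms $\alpha,\beta$ attaining \eqref{eq:D} and write
$$
m=a+b,\qquad\lambda^2=D_M(a,b),\qquad\Psi=\alpha\beta/\lambda,\qquad t_\alpha=a/m,\qquad t_\beta=b/m .
$$
Recall that in a suitable orthonormal basis any $2$-form has the \emph{normal form} $\sum_iw_ip_i$, where $p_i=e_{2i-1}e_{2i}$ and $w_i\ge0$.

\begin{theorem}\label{th:cond}
Along a stable sequence there are unit $2$-forms $\omega=\sum_iw_ip_i$ with $\max_iw_i^2=o(1/m)$ and
$$
\|\omega\alpha\|^2\ge(1-o(1))a,\qquad\|\omega\beta\|^2\ge(1-o(1))b,\qquad\|\omega\Psi\|^2\ge(1-o(1))m .
$$
\end{theorem}

Maximality enters through two inequalities. First, Lemma~\ref{lem:EL} gives
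\begin{equation}\label{eq:down}
\lambda^2\gamma_{2i}^\alpha\le D_M(a-i,b)\,\gamma_{2i}^\Psi,\qquad
\lambda^2\gamma_{2i}^\beta\le D_M(a,b-i)\,\gamma_{2i}^\Psi .
\end{equation}
Second, forms $\phi,\psi$ of degrees $2i,2j$ satisfy $\lambda\phi\psi\Psi=(\phi\alpha)(\psi\beta)$, and hence
$$
\lambda^2\|\phi\psi\Psi\|^2\le D_M(a+i,b+j)\|\phi\alpha\|^2\|\psi\beta\|^2 .
$$
Let $L=\log^3a$. By stability and \eqref{eq:ratio}, uniformly for $i,j\le28L$ and $X\in\{\alpha,\beta\}$,
\begin{align}
\gamma_{2i}^X&\le(1+o(1))\,t_X^i\,\gamma_{2i}^\Psi,\label{eq:down2}\\
\|\phi\psi\Psi\|^2&\le(1+o(1))\,t_\alpha^{-i}t_\beta^{-j}\|\phi\alpha\|^2\|\psi\beta\|^2.\label{eq:up}
\end{align}

Fix $\kappa\in(1/2,1)$ and put
$$
\Lambda_i=\|Q_{2i}^\Psi\|,\qquad W_i=(\kappa m)^i/i! .
$$
Note that $\Lambda_0=W_0=1$. In this section $\epsilon$ denotes a quantity $CL^C/a$, where the absolute constant $C$ may increase from line to line. For $i\le28L$ we have $W_{i-s}\le(2i/m)^sW_i$, and also $t_Xm\ge a$. So for any absolute constant $C'$,
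\begin{equation}\label{eq:tail}
\sum_{s\ge1}(C'L^2/t_X)^s\,W_{i-s}\le\epsilon W_i .
\end{equation}
For $\phi$ of degree $2i$ we abbreviate
$$
[\phi]:=\|\phi\Psi\|^2+\epsilon W_i\|\phi\|^2 .
$$

\begin{lemma}[Submultiplicativity]\label{lem:sub}
For large $a$ there is a least integer $l$ with $\Lambda_l>W_l$, and $1\le l\le28L$. For all $\phi,\psi$ of even degrees at most $2l$,
\begin{equation}\label{eq:sub}
\|\phi\psi\Psi\|^2\le(1+o(1))\,[\phi]\,[\psi].
\end{equation}
\end{lemma}

\begin{proof}
Let $i\le28L$ and suppose that $\Lambda_j\le W_j$ for all $j<i$. By the second formula in \eqref{eq:wick2} and by \eqref{eq:tail}, every $\psi$ of even degree at most $2i$ satisfies $\|\psi^*\Psi\|^2\le[\psi]$. Then \eqref{eq:down2} gives $\|\gamma_{2j}^X\|\le2t_X^jW_j$ for $j<i$. For $\phi$ of degree $2i$, the first formula in \eqref{eq:wick2} now yields
\begin{equation}\label{eq:compare}
\|\phi X\|^2\le\|\phi^*X\|^2+2\|\phi\|^2\sum_{s\ge1}\binom{2i}{2s}t_X^{i-s}W_{i-s}\le(1+o(1))\,t_X^i\,[\phi].
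\end{equation}
If $\Lambda_i\le W_i$ held for all $i\le28L$, then \eqref{eq:compare} would give $\|Q_{2i}^\beta\|\le2\kappa^ib^i/i!$ in this range. By \eqref{eq:stirling} we have $\eta(a)\ge1/(6\sqrt a)$, so this contradicts Proposition~\ref{prop:descent}. Hence $l$ exists. The bound \eqref{eq:compare} holds for all $i\le l$, and inserting it in \eqref{eq:up} proves \eqref{eq:sub}.
\end{proof}

The next lemma is the central step. The square of a Gaussian random form carries a factor $2$ in its second moment. Since the constant in \eqref{eq:sub} tends to $1$, this is possible only when one eigenvector dominates.

\begin{lemma}\label{lem:rankone}
Suppose that $l\ge2$, and let $\psi$ be a unit top eigenvector of $Q_{2l}^\Psi$. Then $\|\gamma_2^\psi\|\ge(1-o(1))\kappa l$.
\end{lemma}

\begin{proof}
Put $k=l-1$ and $\phi_I=\partial_I\psi$ for $|I|=2$. Let
$$
R=\gamma_{2k}^\psi=\sum_I|\phi_I\rangle\langle\phi_I|,\qquad
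S=\tr(RQ_{2k}^\Psi)=\sum_I\|\phi_I\Psi\|^2,\qquad
T=\sum_{I,I'}\|\phi_I\phi_{I'}\Psi\|^2 .
$$
Then $\tr R=\binom{2l}2$ and $\|R\|=\|\gamma_2^\psi\|$. By \eqref{eq:bell} and \eqref{eq:tail}, we have $W_l<\Lambda_l\le(m+l)(S+\epsilon W_k)/l^2$. Since $W_l=\kappa mW_k/l$, it follows that
\begin{equation}\label{eq:S}
S\ge(1-o(1))\kappa l\,W_k .
\end{equation}
In particular, $\epsilon W_k=o(S)$.

We first bound $T$ from below. The operator $H=\sum_I\phi_I^*\phi_I$ has $\langle\Psi,H\Psi\rangle=S$. Applying \eqref{eq:wick} to $\phi_I\phi_{I'}^*$ gives
$$
S^2\le\|H\Psi\|^2=\sum_{I,I',J}(-1)^{|J|}
\big\langle(\partial_J\phi_{I'})\phi_I\Psi,\ (\partial_J\phi_I)\phi_{I'}\Psi\big\rangle .
$$
The terms with $J=\varnothing$ add up to $T$. To the other terms we apply in turn Cauchy--Schwarz, \eqref{eq:odd}, \eqref{eq:sub} and \eqref{eq:tail}. Their sum is at most
\begin{align*}
\sum_{I,I'}\sum_{J\ne\varnothing}\|(\partial_J\phi_{I'})\phi_I\Psi\|^2
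&\le\sum_{I,I'}\sum_{s\ge1}\sum_{|J|=2s}4^s\|(\partial_J\phi_{I'})\phi_I\Psi\|^2\\
&\le2(\tr R)^2\,W_k\sum_{s\ge1}4^s\binom{2k}{2s}W_{k-s}\le\epsilon W_k^2 .
\end{align*}
Thus $T\ge(1-o(1))S^2$.

For the upper bound, let $\phi=\sum_Ig_I\phi_I$ with independent standard complex Gaussians $g_I$. The forms $\phi_I$ commute, so $\mathbb E\|\phi^2\Psi\|^2=2T$. With $\widetilde Q=Q_{2k}^\Psi+\epsilon W_k$ we have $[\phi]=\langle\phi,\widetilde Q\phi\rangle$, and so
$$
\mathbb E\big([\phi]^2\big)=(\tr R\widetilde Q)^2+\tr(R\widetilde QR\widetilde Q)
\le(1+o(1))\big(S^2+\|R\|W_kS\big).
$$
By \eqref{eq:sub}, $2T\le(1+o(1))(S^2+\|R\|W_kS)$. The two bounds on $T$ give $S\le(1+o(1))\|R\|W_k$, and the claim follows from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cond}]
We first show that $\Lambda_1\ge(\kappa^2-o(1))m$. This is clear if $l=1$. Otherwise take $\psi$ as in Lemma~\ref{lem:rankone}, let $\Phi=\psi\Psi/\sqrt{\Lambda_l}$, and let $\omega$ be a unit top eigenvector of $\gamma_2^\psi$. Lemma~\ref{lem:EL}, applied to the factors $\psi$ and $\Psi$, gives
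$$
\|\omega^*\Phi\|^2\ge\|\gamma_2^\psi\|\,W_l/W_{l-1}\ge(\kappa^2-o(1))m .
$$
By \eqref{eq:pair} the same lower bound holds for $\|\omega\Phi\|^2$. On the other hand, $[\psi]\le(1+\epsilon)\Lambda_l$, so \eqref{eq:sub} gives $\|\omega\Phi\|^2\le(1+o(1))(\Lambda_1+\epsilon m)$. This proves the bound on $\Lambda_1$. As $\kappa<1$ was arbitrary, there are unit $2$-forms $\omega$ with $\|\omega\Psi\|^2\ge(1-o(1))m$.

Next we remove the large coefficients from the normal form $\omega=\sum w_ip_i$. By \eqref{eq:pair},
$$
\sum_iw_i^2\|p_i^*\Psi\|^2\le\nu:=\tr(\gamma_1^\omega\gamma_1^\Psi)\to0 .
$$
Choose positive $\delta\to0$ with $\nu/\delta\to0$. Let $\omega''$ consist of the terms with $w_i^2>\delta/m$, and let $\omega'=\omega-\omega''$. There are at most $m/\delta$ such terms, so $\|(\omega'')^*\Psi\|^2\le m\nu/\delta=o(m)$ by Cauchy--Schwarz. Therefore
$$
(1-o(1))m\le\|(\omega')^*\Psi\|^2\le m\|\omega'\|^2,
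$$
and $\|\omega'\|\to1$. Replace $\omega$ by $\omega'/\|\omega'\|$. Then $\max w_i^2=o(1/m)$, and the bound for $\Psi$ holds by \eqref{eq:pair}. The bounds for $\alpha$ and $\beta$ follow from \eqref{eq:up} with $(\phi,\psi)=(\omega,1)$ and $(1,\omega)$.
\end{proof}

\section{Shifting the degrees}\label{sec:shift}

Take $\omega$ from Theorem~\ref{th:cond}. Let $\alpha_r,\beta_s,\Psi_u$ be the normalizations of $\omega^r\alpha$, $\omega^s\beta$, $\omega^u\Psi$.

\begin{proposition}\label{prop:shift}
Uniformly for nonnegative $r,s=O(\sqrt a)$, the forms $\alpha_r,\beta_s,\Psi_{r+s}$ are defined, and $\alpha_r\beta_s=c_{rs}\Psi_{r+s}$ with $c_{rs}>0$ and
$$
c_{rs}^2\ge(1-o(1))\,\rho_M(a,b)\binom{m+r+s}{a+r}.
$$
\end{proposition}

The reason is that $\omega$ acts almost like a bosonic creation operator.

\begin{lemma}\label{lem:ladder}
Let $X$ be a unit form of degree $2x$, where $x\to\infty$. Let $\omega=\sum w_ip_i$ be a unit $2$-form with $\max w_i^2=o(1/x)$ and $\|\omega X\|^2\ge(1-o(1))x$. Uniformly for nonnegative $r,s=O(\sqrt x)$, we have $\omega^rX\neq0$ and
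\begin{enumerate}
\item[(a)] $\|\omega^{r+s}X\|^2\ge e^{rs/x-o(1)}\|\omega^rX\|^2\|\omega^sX\|^2$;
\item[(b)] $\|\omega^rX\|^2=e^{r^2/x+o(1)}\|(\omega^*)^rX\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_i$ count the occupied indices among $2i-1,2i$. With $\mathcal E=\sum w_i^2n_i$ and $\sigma=\sum w_i^3p_i$ we have
$$
\omega^*\omega-\omega\omega^*=1-\mathcal E,\qquad\mathcal E\omega-\omega\mathcal E=2\sigma .
$$
In degrees at most $4x$ we have $0\le\mathcal E\le o(1)$. By \eqref{eq:pair}, multiplication by $\sigma$ has norm at most $\sqrt{2x+1}\max w_i^2=o(x^{-1/2})$ there.

For nonzero homogeneous $\Phi$ put $h(\Phi)=\|\omega\Phi\|^2/\|\Phi\|^2$. In the degrees under consideration, $\|\omega^*\Phi\|^2=(h(\Phi)-1+o(1))\|\Phi\|^2$. Cauchy--Schwarz and \eqref{eq:pair} give
$$
h(\omega\Phi)\ge h(\Phi)+1-o(1),\qquad h(\omega^*\Phi)\ge h(\Phi)-1,\qquad h(\Phi)\le\tfrac12\deg\Phi+1 .
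$$
By induction, all the forms $\omega^j(\omega^*)^kX$ with $j,k=O(\sqrt x)$ are nonzero and have $h=(1+o(1))x$.

(a) We have
$$
\frac{\|\omega^{r+s}X\|^2}{\|\omega^rX\|^2\|\omega^sX\|^2}
=\prod_{j<s}\frac{h(\omega^{r+j}X)}{h(\omega^jX)}\ge\Big(1+(1-o(1))\frac rx\Big)^s .
$$

(b) The commutation relations give
$$
\omega^j\omega^*=\omega^*\omega^j-j\omega^{j-1}+j\mathcal E\omega^{j-1}-j(j-1)\sigma\omega^{j-2}.
$$
Apply this to $\Phi=(\omega^*)^kX$, and write $P=\|\omega^j\Phi\|^2$ and $h=h(\omega^j\Phi)$. The sum of the first two terms on the right has squared norm
$$
(h+O(1))P-2jP+O(j^2/x)P=(h-2j+O(1))P .
$$
The last two terms have norm $o(\sqrt P)$. Hence
$$
\|\omega^j\omega^*\Phi\|^2=\big(h-2j+o(\sqrt x)\big)P=\Big(1-\frac{2j}x+o(x^{-1/2})\Big)\|\omega^{j+1}\Phi\|^2 .
$$
Multiplying these equalities over $j+k=r-1$ proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
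Lemma~\ref{lem:ladder} applies to each of $\alpha,\beta,\Psi$. Evaluate \eqref{eq:down} on $\omega^r$ and use stability and \eqref{eq:ratio}. This gives
$$
\|(\omega^*)^r\alpha\|^2\le t_\alpha^r\exp\Big(\frac{r^2}{2m}-\frac{r^2}{2a}+o(1)\Big)\|(\omega^*)^r\Psi\|^2 .
$$
By Lemma~\ref{lem:ladder}(b) it follows that
$$
\|\omega^r\alpha\|^2\le t_\alpha^r\exp\Big(\frac{r^2}{2a}-\frac{r^2}{2m}+o(1)\Big)\|\omega^r\Psi\|^2,
$$
and the same holds with $\beta,b,s$ in place of $\alpha,a,r$. Now Lemma~\ref{lem:ladder}(a) for $\Psi$ yields
$$
c_{rs}^2=\frac{\lambda^2\|\omega^{r+s}\Psi\|^2}{\|\omega^r\alpha\|^2\|\omega^s\beta\|^2}
\ge\lambda^2t_\alpha^{-r}t_\beta^{-s}\exp\Big(\frac{(r+s)^2}{2m}-\frac{r^2}{2a}-\frac{s^2}{2b}-o(1)\Big).
$$
By \eqref{eq:ratio} this is the claimed bound.
\end{proof}

\section{The largest eigenvalue}\label{sec:main}

\begin{theorem}\label{th:main}
Along every sequence $(M,a,b)$ with $a+b\to\infty$ we have $\limsup\rho_M(a,b)\le1$.
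\end{theorem}

\subsection{Two large degrees}

\begin{lemma}\label{lem:stable}
Along a stable sequence, $\limsup\rho_M(a,b)\le1$.
\end{lemma}

\begin{proof}
Fix a large $A$, and put
$$
n=\lceil A^2\sqrt a\,\rceil,\qquad a'=a+n,\qquad b'=b+n,\qquad t=a'/(a'+b').
$$
Let $U,U'$ be independent Poisson variables with means $a',b'$, and let $Z=U+U'$. Given $Z$, the variable $U$ is binomial with parameters $Z,t$. Let $E$ be the event that $|U-a'|\le n$ and $|U'-b'|\le n$. The even forms
$$
\widetilde\alpha=\sum_{r=0}^{2n}\sqrt{\mathbb P(U=a+r)}\;\alpha_r,\qquad
\widetilde\beta=\sum_{s=0}^{2n}\sqrt{\mathbb P(U'=b+s)}\;\beta_s
$$
satisfy $\|\widetilde\alpha\|^2\|\widetilde\beta\|^2=\mathbb P(E)$. Write $\rho=\rho_M(a,b)$. By Proposition~\ref{prop:shift}, the coefficient of $\Psi_u$ in $(t^{\cN/4}\widetilde\alpha)((1-t)^{\cN/4}\widetilde\beta)$ is at least
$$
(1-o(1))\sqrt{\rho\,\mathbb P(Z=m+u)}\sum_{\substack{r+s=u\\0\le r,s\le2n}}\binom{m+u}{a+r}t^{a+r}(1-t)^{b+s}.
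$$
The sum equals $\mathbb P(E\mid Z=m+u)$. So Proposition~\ref{prop:gauss}(i) gives
$$
(1-o(1))\,\rho\;\mathbb E\big(\mathbb P(E\mid Z)^2\big)\le\mathbb P(E).
$$
Let $(U_1,U_1')$ be a copy of $(U,U')$ which is conditionally independent of it given $Z$, and let $E_1$ be the corresponding event. The last inequality reads
\begin{equation}\label{eq:final}
(1-o(1))\,\rho\;\mathbb P(E_1\mid E)\le1 .
\end{equation}

Put $\Delta=U_1-U=U'-U_1'$. We have
$$
\mathbb E(\Delta^2\mid U,U')\le tZ+\big(t(U'-b')-(1-t)(U-a')\big)^2 .
$$
Given $E$, the variables $U,U'$ remain independent, and the second moments of $U-a'$ and $U'-b'$ are at most $a'$ and $b'$. Also $tZ\le2a'$ on $E$. Hence $\mathbb E(\Delta^2\mid E)\le6a'$, and for large $a$,
$$
\mathbb P(|\Delta|>n/A\mid E)\le12/A^2 .
$$
A Poisson law with integer mean is nonincreasing as one moves away from the mean in either direction. Therefore $\mathbb P(|U-a'|>n-n/A\mid E)\le2/A$, and the same holds for $U'-b'$. If none of these three events occurs, then $E_1$ does. So $\mathbb P(E_1\mid E)\ge1-4/A-12/A^2$. Since $A$ is arbitrary, \eqref{eq:final} proves the lemma.
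\end{proof}

\subsection{One bounded degree}
This case is known \cite[Theorem~8]{definetti}. We give a short proof to keep the paper self-contained.

\begin{lemma}\label{lem:fixed}
For fixed $a$ and $b\to\infty$ we have $D_M(a,b)\le(1+o(1))b^a/a!$, uniformly in $M$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be unit forms of degrees $p=2a$ and $q=2b$, and take $v,z_j$ as in \S\ref{sec:two}. Write $\Gamma\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)=\exp(x\mathcal J)$ and $P_s=\|\mathcal J^sv/s!\|^2$. For real $x$ we have $\sum_sx^{2s}P_s=F_{\alpha,\beta}\left(\begin{smallmatrix}1+x^2&x\\x&1\end{smallmatrix}\right)$, so by \eqref{eq:F},
\begin{equation}\label{eq:P}
P_s=\sum_{j\le s}(-1)^j\binom{p-j}{s-j}z_j\quad(s\le p),\qquad P_{p+1}=0 .
\end{equation}
By Proposition~\ref{prop:gauss}(ii), $z_j=O(q^{j/2})$. Hence $P_s=O(q^{s/2})$.

The operator $\mathcal J$ is the raising operator of the unitary action of $\mathrm{SU}(2)$, and $v$ has weight $q-p$. Let $v_k$, $0\le k\le p$, be its isotypic component of highest weight $q-p+2k$. The standard formula for a raising operator gives
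$$
P_s=\sum_k\binom ks\binom{q-p+k+s}s\|v_k\|^2=(1+o(1))\frac{q^s}{s!}\sum_k\binom ks\|v_k\|^2 .
$$
Since $s\binom ks\le\binom k{s-1}+s(s+1)\binom k{s+1}$, we get
$$
P_s\le(1+o(1))\frac q{s^2}P_{s-1}+O(P_{s+1}/q).
$$
Take $s=2i$. By \eqref{eq:P}, $P_{2i}=z_{2i}+o(q^i)$ and $P_{2i-1}\le(p-2i+2)z_{2i-2}+o(q^{i-1})$. Therefore
$$
z_{2i}\le\frac{b(a-i+1)}{i^2}\,z_{2i-2}+o(b^i).
$$
Starting from $z_0=1$, we obtain $z_{2a}\le b^a/a!+o(b^a)$. Finally, $\|\alpha\beta\|^2=z_{2a}+o(b^a)$ by \eqref{eq:wick2}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\rho_M(a,b)\ge\rho_0>1$ along a sequence with $a+b\to\infty$. By symmetry and Lemma~\ref{lem:fixed}, $n:=\min(a,b)\to\infty$.

Keep $M$ and $n$ fixed. As long as possible, change each of $a,b$ by at most $n^{2/3}$ so that $\rho_M(a,b)$ grows by a factor of at least $1+n^{-1/6}$. By Proposition~\ref{prop:gauss}(i) and \eqref{eq:stirling}, $\rho_M(a,b)\le3\sqrt{2n}$ whenever $1\le\min(a,b)\le2n$. So the process stops after $O(n^{1/6}\log n)$ steps, during which $a,b$ change by $o(n)$. After ordering them so that $a\le b$, the final triples form a stable sequence with $\rho_M(a,b)\ge\rho_0$. This contradicts Lemma~\ref{lem:stable}.
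\end{proof}

The upper bound in Theorem~\ref{th:intro1} is a restatement of Theorem~\ref{th:main}. The matching lower bounds come from the pairing states, whose value is the right side of \eqref{eq:yang}.

\begin{proof}[Proof of Theorem~\ref{th:intro2}]
We may assume $a\le b$. The pairing states give $\rho_M(a,b)\ge1-o(1)$, so the sequence is stable by Theorem~\ref{th:main}. Now apply Theorem~\ref{th:cond} and \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
(i) For even degrees, use Theorem~\ref{th:main} when $a+b$ is large, and the bound $D_M(a,b)\le B(a,b)$ for the finitely many remaining pairs $(a,b)$. A factor of odd degree can be multiplied by a new basis vector without changing any of the three norms. This reduces the upper bound to even degrees. In the same way, the pairing states give the lower bound $\binom{\lfloor p/2\rfloor+\lfloor q/2\rfloor}{\lfloor p/2\rfloor}$ for the best constant, which proves the optimality claims.

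(ii) By Theorem~\ref{th:intro1} and Stirling's formula, the supremum of $\|\gamma^\Psi_{N/2}\|/\binom N{N/2}$ is
$$
(1+o(1))\binom{N/2}{N/4}\Big/\binom N{N/2}=(1+o(1))\,2^{-(N-1)/2}.\qedhere
$$
\end{proof}

\end{document}
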